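# Provable chaos and the high-energy Lyapunov law in cymatics-inspired Gaussian landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional harmonic well with a central Gaussian hill and secondary Gaussian bumps or dimples. Numerical work has suggested that the secondary terms cause chaos, with a largest Lyapunov exponent proportional to their amplitude divided by the energy $E$. We prove that arbitrarily weak secondary terms, in any arrangement that is not radial, produce positive topological entropy. For regular rings we remove the smallness assumption and obtain chaos on explicit energy intervals, apart from finitely many energies. We also compute $\lim E\lambda_{\max}(E)$ for every landscape in terms of a Radon transform. The $1/E$ law holds only for exceptional orbits: the phase-space average of the exponent is $o(E^{-3/2})$.

## I. INTRODUCTION

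Poincaré traced the complexity of Hamiltonian motion to a geometric event, the crossing of stable and unstable manifolds. For a given potential, the effects of such a crossing are much easier to observe than to prove. Finite-time Lyapunov exponents can be positive in integrable systems, and a few sampled energies cannot establish a scaling law.

Patra, Das and Ganguli [1] recently considered harmonic wells with a central Gaussian of amplitude $V_p$ and secondary Gaussians, called "noise", of amplitude $V_n$. The latter are arranged in patterns modelled on Chladni figures. From numerical diagnostics they concluded that these landscapes are chaotic, mainly because of the noise, and that $\lambda_{\max}\propto |V_n|/E$. We know of no proof of either conclusion.

Related potentials occur in studies of quantum scarring [2], and symbolic dynamics is known for suitably separated scatterers [3]. The closest rigorous results concern chaos near a hyperbolic equilibrium and are due to Turaev and Shilnikov [4], Berti and Bolle [5], and Bolotin and Rabinowitz [6]. They require hypotheses on the homoclinic orbits of the equilibrium, such as their number, isolation or directions of approach. They also apply only at or near the critical energy.

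Several of our tools have earlier sources. Crossings of analytic invariant manifolds are used in [7, 8], analytic continuation of a splitting in a parameter in [9], and sub- and supersolutions for twist maps in [10]. Averaging over oscillator ellipses is classical (see [11]), as is the appearance of the Radon transform in fast scattering [12].

We ask which conclusions of [1] can be proved, and in what form. There are three answers.

1. **Every arrangement is chaotic for weak noise.** Just below the hilltop the topological entropy is at least $c/\log(1/|V_n|)$. No genericity assumption is needed (Theorem 1).
2. **Regular rings are chaotic without weak noise.** For the circle simulated in [1], the entropy is positive at all but finitely many energies in $[4.1,5]$ (Theorem 2 and Corollary 1).
3. **The high-energy law has an exact form.** For every landscape, $E\lambda_{\max}(E)$ converges to an explicit constant, while the averaged exponent is $o(E^{-3/2})$ (Theorem 3).

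Section II relates cymatic symmetry to torque. Section III defines the models and Section IV the diagnostic tools. Section V contains the results and proofs, and Section VI concludes.

## II. MECHANISTIC CORRESPONDENCE BETWEEN CYMATIC SYMMETRY AND TORQUE

Identify the plane with $\mathbb C$ and write $q=re^{i\theta}$. For a unit mass in a potential $V$, the angular momentum $L$ obeys

$$\dot\theta=L/r^2,\qquad \dot L=-\partial_\theta V. \tag{1}$$

Let $G(q)=e^{-|q|^2/2\sigma^2}$. A Gaussian centred at $\rho e^{i\varphi}$ factors as

$$G(q-\rho e^{i\varphi})=e^{-(r^2+\rho^2)/2\sigma^2}\,e^{s\cos(\theta-\varphi)},\qquad s=r\rho/\sigma^2. \tag{2}$$

A regular ring of Gaussians has the symmetry of a circular plate mode. The next lemma shows that its torque has one sign between neighbouring symmetry rays, whatever the width.

**Lemma 1.** *For $s>0$, the function $f(\theta)=\sum_{j=1}^N e^{s\cos(\theta-2\pi j/N)}$ satisfies $f'(\theta)=-\gamma(s,\theta)\sin N\theta$, where $\gamma$ is continuous and positive.*

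*Proof.* The numbers $x_j=\cos(\theta-2\pi j/N)$ are the roots of $T_N(x)=\cos N\theta$, where $T_N$ is the Chebyshev polynomial. Differentiating this equation when $\sin N\theta\neq0$ gives

$$f'(\theta)=-Ns\sin N\theta\sum_j \frac{e^{sx_j}}{T_N'(x_j)}.$$

The sum is $2^{1-N}$ times the divided difference of $e^{sx}$ at $x_1,\dots,x_N$. That divided difference is continuous in the nodes and equals $s^{N-1}e^{s\xi}/(N-1)!$ for some $\xi\in[-1,1]$. ∎

## III. MODELS

We consider

$$H=\tfrac12|p|^2+V(q),\qquad V=\tfrac12|q|^2+W,\qquad W=V_pG(q)+V_n\sum_{j=1}^N G(q-c_j). \tag{3}$$

We distinguish three cases.

- **Single:** $V_n=0$. The potential is then $V_0(r)=r^2/2+V_pe^{-r^2/2\sigma^2}$. It has a nondegenerate hill at the origin when $V_p>\sigma^2$.
- **General arrangement:** the $c_j$ are arbitrary and not all zero. This includes the square, circular, elliptic, shifted, multi-circle and random arrangements of [1].
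- **Ring:** $c_j=\rho e^{2\pi ij/N}$ with $\rho>0$.

The *reference circle* is the ring simulated in [1]:

$$N=24,\quad \rho=2,\quad V_p=5,\quad V_n=2,\quad \sigma=\frac{0.235}{2\sqrt{2\log 2}}\approx0.0998 .$$

## IV. CHAOS DIAGNOSTIC TOOLS

### A. Topological entropy

Let $h(E)$ be the topological entropy of the flow on the compact level $\Sigma_E=\{H=E\}$. We call the level chaotic if $h(E)>0$. We use two known criteria.

**(T1)** Suppose a $C^2$ surface diffeomorphism has positive entropy on a compact invariant set. Then every neighbourhood of that set contains a hyperbolic horseshoe [13, Supplement]. The covering relations of a horseshoe survive $C^0$-small perturbations [14]. Hence all sufficiently $C^0$-close maps have entropy bounded below by a fixed positive number on a compact invariant subset of that neighbourhood.

**(T2)** If the stable and unstable manifolds of a hyperbolic periodic orbit cross topologically, the entropy is positive [15]. The construction is local to the periodic and homoclinic orbits, so it applies to return maps of three-dimensional flows.

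### B. Lyapunov spectrum

On a regular level the Lyapunov spectrum is $(\lambda,0,0,-\lambda)$. Here $\lambda\ge0$ is the growth rate of the derivative $\mathcal D^t$ of the flow on $T\Sigma_E$ modulo the flow direction. We define:

- $\lambda_{\max}(E)$, the supremum of $\lambda$ over ergodic invariant measures on $\Sigma_E$;
- $\bar\lambda(E)$, the average of $\lambda$ for normalized Liouville measure.

Ruelle's inequality and the variational principle give $h\le\lambda_{\max}$. By Pesin's formula, $\bar\lambda$ is the Kolmogorov–Sinai entropy. We also use the following fact.

**(T3)** For a continuous linear cocycle $A^T$ over a flow on a compact metric space, $\lim_{T\to\infty} T^{-1}\sup\log\|A^T\|$ is the supremum of the top exponents of ergodic measures [16].

## V. RESULTS AND DISCUSSION

### A. Single bump dynamics

If $V_n=0$, then $L$ is conserved. Wherever $dL$ and $dH$ are independent, the Hamiltonian vector field of $L$ gives a nonzero vector field invariant under $\mathcal D^t$. Recurrence then forces $\lambda=0$. The remaining points are equilibria and circular orbits, which carry neither volume nor entropy. Thus $h(E)=0$ at every energy, and $\bar\lambda(E)=0$ on regular levels.

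The centred single bump is therefore not weakly chaotic, contrary to [1]. The exponents tabulated there were computed over a time $2\times10^6\times10^{-4}=200$. Linear shear alone gives estimates of order $(\log200)/200\approx0.026$, comparable to the reported values.

### B. Cymatics-inspired dynamics

#### 1. Poincaré map: weak noise in any arrangement

For $V_p>\sigma^2$ and small $V_n$, the potential has a nondegenerate local maximum near the origin. Denote its value by $E_*$.

**Theorem 1.** *Fix $V_p>\sigma^2$ and any centres $c_j$, not all zero. There is $\kappa_0>0$ with the following property. For each $\kappa_1\in(0,\kappa_0)$ there are $c,\mu_0>0$ such that*

$$\lambda_{\max}(E)\ge h(E)\ge\frac{c}{\log(1/|V_n|)}$$

*whenever $0<|V_n|<\mu_0$ and $\kappa_1|V_n|\le E_*-E\le\kappa_0|V_n|$.*

*Proof.* Write $V=V_0+\mu U$, where $\mu=|V_n|$ and $U=\pm\sum_jG(\cdot-c_j)$. Put $\nu^2=V_p/\sigma^2-1$. Let $r_0(t)$ be the even radial solution for $V_0$ that tends to the origin as $t\to\pm\infty$. Its turning point is $r_*=r_0(0)$.

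**Step 1: the Melnikov function.** Define

$$M(\theta)=\int_{\mathbb R}\big[U(r_0(t)e^{i\theta})-U(0)\big]\,dt,\qquad \bar M(\theta)=\sum_{m=0}^3M(\theta+m\pi/2).$$

We claim that $\bar M$ is not constant. The Fourier coefficients of $e^{s\cos\theta}$ are the Bessel functions $I_n(s)>0$. By (2), the $n$th Fourier coefficient of $M$, for $n\ge1$, is therefore

$$\pm\sum_{c_j\neq0} m_{n,j}\,e^{-in\arg c_j},\qquad m_{n,j}>0.$$

Dirichlet's simultaneous approximation theorem gives a positive multiple $n$ of $4$ with $\cos(n\arg c_j)>0$ for all these $j$. The corresponding coefficient of $\bar M$ is nonzero, which proves the claim.

**Step 2: the limiting Poincaré map.** Move the origin to the maximum, which has shifted by $\mu d+O(\mu^2)$ for some vector $d$. Then

$$V-E_*=V_0-V_p+\mu U_\mu,\qquad U_\mu=O(r^2),\qquad U_0=U-U(0)+d\cdot\nabla V_0 .$$

The term $d\cdot\nabla V_0$ integrates to zero along the radial solution, because $\nabla V_0=-\ddot q$ there. So the integral of $U_0$ along that solution is $M(\theta)$.

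Set $E=E_*-\kappa\mu$ and $L=\mu\ell$. Use $(\theta,\ell)$ as coordinates on the section $p_r=0$, $r\approx r_*$. We claim that, as $\mu\to0$, the return map converges to the diffeomorphism

$$f_\kappa:\qquad w=\ell-\tfrac12M'(\theta),\qquad \theta'=\theta+\arctan\frac{\nu w}{\kappa},\qquad \ell'=w-\tfrac12M'(\theta'). \tag{4}$$

The convergence is uniform on compact sets of $(\theta,\ell,\kappa)$ with $\kappa>0$, and the return time is $O(\log(1/\mu))$.

To prove this, fix a small $\delta$. Outside the disc $r\le\delta$ the flight times are bounded, $\theta$ changes by $O(\mu)$, and $r$ converges to a time translate of $r_0$. Since $\dot\ell=-\partial_\theta U_\mu$, each of the two flights changes $\ell$ by $-\frac12M'+O(\delta^2)+o(1)$.

Inside the disc put $y=r^2$. For small $\delta$ and $\mu$,

$$\tfrac14\nu^2y\le E_*-V\le\nu^2y,\qquad \ddot y=2|p|^2-2q\cdot\nabla V\ge\nu^2y. \tag{5}$$

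So there is one closest approach, say at $t=0$, and $y(t)\ge y(0)\cosh\nu t$. Energy conservation gives $y\ge\kappa\mu/\nu^2$ and $|\dot y|\le Cy$. The passage therefore lasts $O(\log(1/\mu))$. By (5), $\int y\,dt=O(\delta^2)$, so $\ell$ changes by $O(\delta^2)$ during the passage.

At $t=0$ we have $|p|^2=\mu^2\ell^2/y$, and (5) gives $y(0)\le C\mu$. Thus, along subsequences, $q/\sqrt\mu$ converges on bounded time intervals to

$$\xi=Ae^{\nu t}+Be^{-\nu t},\qquad 2\nu^2A\cdot B=\kappa,\qquad 2\nu\,B\times A=\lim\ell(0).$$

The last two identities express the energy and angular momentum. The angle from $B$ to $A$ is therefore $\arctan(\nu\lim\ell(0)/\kappa)$. The bound $|\dot\theta|=\mu|\ell|/y\le C/\cosh\nu t$ shows that this is the limit of the whole angle swept in the disc. Letting $\mu\to0$ and then $\delta\to0$ proves (4).

**Step 3: sub- and supersolutions.** Put $k=\kappa/\nu$. Orbits of (4) correspond to real sequences with $|\theta_{n+1}-\theta_n|<\pi/2$ that solve

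$$\mathcal E_n:=w_n-w_{n-1}+M'(\theta_n)=0,\qquad w_n=k\tan(\theta_{n+1}-\theta_n). \tag{6}$$

Call a sequence with such steps a subsolution if all $\mathcal E_n\ge0$, and a supersolution if all $\mathcal E_n\le0$. Both properties are invariant under time reversal and under translation by $2\pi$.

By Step 1, $\bar M'$ is positive somewhere. Hence there is $\alpha$ with both $\bar M'(\alpha)>0$ and $M'(\alpha)>0$. For $w_0>0$, the numbers

$$w_0-\sum_{i=1}^nM'(\alpha+i\pi/2)$$

tend to $-\infty$. Choose $w_0$ so that none vanishes, and let $n_*$ be the first index at which one is negative. Taking $w_0$ large makes $n_*$ as large as we wish.

Set $\theta_n=\alpha$ for $n\le0$, and iterate

$$\theta_{n+1}=\theta_n+\arctan(w_n/k),\qquad w_{n+1}=w_n-M'(\theta_{n+1})$$

until $\beta:=\theta_{n_*}$ is reached. As $k\to0$, these $w_n$ converge to the numbers above and $\beta\to\alpha+n_*\pi/2$. For small $k$ we therefore have $M'(\beta)>w_{n_*-1}>0$.

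Now set $\theta_n=\beta$ for all $n\ge n_*$. Then $\mathcal E_n=0$ for $0<n<n_*$, and $\mathcal E_n>0$ otherwise. We have built a monotone subsolution rising from a plateau $\alpha$ to a plateau $\beta$. Time reversal gives a descending one.

The same construction for $M(-\theta)$ gives monotone supersolutions joining plateaus $\alpha'<\beta'$ in both directions. We choose the two lengths and a translation so that, for all small $k$,

$$\alpha<\alpha'\le\alpha+2\pi,\qquad \beta>\alpha+6\pi,\qquad \beta'>\beta .$$

**Step 4: counting orbits.** Fix a sufficiently large block length $n_0$. To each binary word of length $m$ associate a subsolution $\underline\theta$ and a supersolution $\overline\theta$, both of period $mn_0$, as follows.

- In a block labelled $0$, they stay at $\alpha$ and $\alpha'$.
- In a block labelled $1$, first $\overline\theta$ rises to $\beta'$. Then $\underline\theta$ rises to $\beta$ and returns. Finally $\overline\theta$ returns.

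Thus $\underline\theta<\overline\theta$. Among periodic sequences between them, minimize

$$\sum_n\big[-k\log\cos(\theta_{n+1}-\theta_n)-M(\theta_n)\big],$$

where a step of size at least $\pi/2$ costs $+\infty$. The derivative with respect to $\theta_n$ is $-\mathcal E_n$.

If a minimizer touches $\underline\theta$ at $n$, minimality gives $\mathcal E_n\le0$. Monotonicity of the tangent gives $\mathcal E_n(\theta)\ge\mathcal E_n(\underline\theta)\ge0$, so $\mathcal E_n=0$. The upper constraint is treated in the same way. Hence the minimizer solves (6).

These solutions have uniformly bounded $w_n$. Indeed, $|w_n-w_{n-1}|\le\max|M'|$, so a very large $|w_n|$ would force many consecutive steps larger than $\pi/4$ in one direction. This is impossible within $[\alpha,\beta']$.

Consider two solutions in a block where their labels differ. They differ by at most $2\pi$ at its start and by more than $4\pi$ at some later time. Their difference changes by less than $\pi$ per step. At some time their distance modulo $2\pi$ is therefore at least $\pi/2$.

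We have obtained $2^m$ separated orbit segments of length $mn_0$ in a fixed compact invariant set. So $f_\kappa$ has positive entropy for all $\kappa\le\kappa_0$, if $\kappa_0$ is small. By (T1), Step 2 and compactness of $[\kappa_1,\kappa_0]$, the true return maps have entropy bounded below uniformly for small $\mu$. Dividing by the bound on the return time, by Abramov's formula, proves the theorem. ∎

The proof needs no information about the critical points of $M$. In particular, it covers a single off-centre noise bump, for which $M$ has only two, and they are antipodal. It also shows that near the hilltop the instability is much stronger than any bound proportional to $|V_n|$.

#### 2. Phase-space trajectories: rings of arbitrary amplitude

Consider a ring with $N\ge5$ and $V_n\ne0$. If $V_n<0$, rotate it by $\pi/N$. Lemma 1 gives

$$\dot L=\Gamma(r,\theta)\sin N\theta,\qquad \Gamma>0\ \text{ for } r>0. \tag{7}$$

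Write $u(r)=V(r,0)$ and $v(r)=V(r,\pi/N)$ for the ridge and valley profiles, and put $E_*=V(0)$. We assume that $u''(0)<0$, and that $u'(r_*)>0$ at the first positive root $r_*$ of $u=E_*$.

Let $E_0<E_*$ be the largest critical value of $u$ on $(0,r_*)$. For $E\in(E_0,E_*)$, define the following areas in the $(r,p_r)$-plane:

$$A_0(E)=\operatorname{area}\{0<r<r_*,\ \tfrac12p_r^2+u<E\},\qquad A_1(E)=\operatorname{area}\{r>0,\ \tfrac12p_r^2+v<E\}.$$

**Theorem 2.** *Under these assumptions, there is a set $Z\subset(E_0,E_*)$ with no accumulation point in $(E_0,E_*]$ such that*

$$h(E)>0\quad\text{for all } E\in(E_0,E_*)\setminus Z\ \text{ with }\ 2A_0(E)>A_1(E).$$

*Moreover, $h(E)>0$ for all $E<E_*$ sufficiently close to $E_*$, without the area condition.*

*Proof.* **Step 1: the unstable tube.** For $E\in(E_0,E_*)$ there is exactly one radial periodic orbit $\gamma_E$ on the ridge segment $0<r<r_*$. Its transverse variational equations are

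$$\delta\dot\theta=\delta L/r^2,\qquad \delta\dot L=N\Gamma\,\delta\theta .$$

Their monodromy matrix has positive entries and determinant one. So $\gamma_E$ is hyperbolic, and one branch $\mathcal W_E$ of its unstable manifold starts in $\theta>0$, $L>0$.

By (1) and (7), both $\theta$ and $L$ increase along $\mathcal W_E$ until $\theta=\pi/N$. For each $\vartheta\in(0,\pi/N]$, the first intersection with $\theta=\vartheta$ is therefore transverse. It is an analytic Jordan curve $C_E(\vartheta)$ in the $(r,p_r)$-plane, depending analytically on $E$.

Let $S_E$ be the open disc bounded by $\gamma_E$ in the section $\theta=0$, $L>0$. The flow maps $S_E$ injectively to the section $\theta=\vartheta$, preserving area. The image avoids $C_E(\vartheta)$, since the past of that curve lies in $\theta>0$. By hyperbolicity, orbits starting near $\partial S_E$ leave $\gamma_E$ close to $\mathcal W_E$. Hence the boundary of the image lies in $C_E(\vartheta)$. The image is thus the interior of $C_E(\vartheta)$, which consequently has area $A_0(E)$.

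Write $C_E=C_E(\pi/N)$. The reversing symmetry

$$(r,\theta,p_r,L)\mapsto(r,\,2\pi/N-\theta,\,-p_r,\,L)$$

takes $\mathcal W_E$ to a stable branch of the periodic orbit on the next ridge. The trace of this branch is the mirror image $C_E'$ of $C_E$ in the axis $p_r=0$. Define

$$Z=\{E: C_E=C_E'\}.$$

**Step 2: a criterion for chaos.** Suppose that $E\notin Z$ and that the interiors of $C_E$ and $C_E'$ overlap. They have equal areas, so neither contains the other. The two analytic curves therefore cross topologically.

Rotation by $2\pi/N$ acts freely on $\Sigma_E$, because $E<V(0)$. In the quotient, the crossing is homoclinic. Finite covers preserve entropy, so (T2) gives $h(E)>0$.

Both interiors lie in a region of area $A_1(E)$. They therefore overlap whenever $2A_0(E)>A_1(E)$.

**Step 3: passage by the hill.** By symmetry, $V=E_*-\frac12\nu^2r^2+O(r^3)$ with $\nu^2=-u''(0)$. Take a trajectory of energy $E_*$ with $\dot r(0)=0$ and $r(0)=d>0$. As $d\to0$, the rescaled trajectory $q/d$ converges, up to rotation and reflection, to $(\cosh\nu t,\sinh\nu t)$. This hyperbola sweeps an angle $\pi/4>\pi/N$ in each time direction. Hence, for small $\delta$:

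> **(P)** If $0<d\le\delta$, then $\theta$ changes monotonically by more than $\pi/N$ in each time direction, while $r$ remains $O(d)$.

Apply (P) to a point on the valley ray with $p_r=0$ and $L>0$. Its backward orbit crosses the ridge transversally at small $r$. The same holds at energies $E$ slightly below $E_*$. By Step 1, the interior of $C_E$ then contains a point with $p_r=0$. So the two interiors overlap for all $E$ near $E_*$.

**Step 4: $Z$ does not accumulate at $E_*$.** Suppose that $E_n\in Z$ and $E_n\to E_*$. Every orbit of $\mathcal W_{E_n}$ then has $L>0$ and remains in the sector $0<\theta<2\pi/N$ for all time.

Fix a small $\vartheta>0$, to be chosen last. Along the first segment of $\mathcal W_E$,

$$\frac{d(L^2)}{d\theta}=-2r^2\partial_\theta V\le C\theta .$$

So $L\le C\vartheta$ on $C_E(\vartheta)$. The enclosed area $A_0(E_n)$ is bounded below and $|p_r|$ is bounded above. Hence $C_{E_n}(\vartheta)$ has a point with $r\ge r_1$, where $r_1>0$ is independent of $n$ and $\vartheta$. Since $u'(r_*)>0$, the potential also confines this curve to $r\le r_*+o(1)$ as $\vartheta\to0$.

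Passing to a subsequence, we obtain a trajectory of energy $E_*$ that stays in the closed sector and has $L\ge0$ at all times. Its initial data satisfy

$$\theta(0)=\vartheta,\qquad L(0)\le C\vartheta,\qquad r_1\le r(0)\le r_*+o(1).$$

Fix $\delta<r_1$ small. As $\vartheta\to0$, these data approach a compact arc of the radial homoclinic loop on the ridge. For small $\vartheta$, the trajectory therefore reaches $r=\delta$ with $\dot r<0$, keeping $\theta<\pi/(2N)$ until then.

Afterwards $\dot r$ cannot vanish, since (P) would take the trajectory out of the sector. The inequality $\ddot y\ge\nu^2y$ for $y=r^2$ holds as in (5). It forces $r\to0$ and $\dot r\le-\nu r/2$. Thus $L\to0$.

Since $|\dot L|\le Cr^3$, we get $|L|\le C'r^3$. The remaining change of $\theta$ is at most $\int C'r\,dt\le C''\delta$, which is below $\pi/(2N)$ for small $\delta$. Consequently $\vartheta\le\theta<\pi/N$ for all $t\ge0$. By (7), $L$ increases strictly from a nonnegative value. This contradicts $L\to0$.

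**Step 5: continuation in the energy.** Suppose that $Z$ accumulates at $E'\in(E_0,E_*)$. Then $C_{E'}=C'_{E'}$. For nearby $E$, both curves are normal graphs over $C_{E'}$, analytic in $E$. Their difference vanishes at a sequence of energies tending to $E'$, so it vanishes identically.

The accumulation points of $Z$ thus form an open and closed subset of $(E_0,E_*)$. By Step 4 this subset is empty. Steps 2 and 3 now give both assertions. ∎

**Corollary 1.** *For the reference circle, $h(E)>0$ for all but finitely many $E\in[4.1,5]$.*

*Proof.* Here $E_*>5$, $u''(0)<0$ and $\sigma<0.1$. The 23 noise bumps off the ray $\theta=0$ are at distance at least $2\sin(\pi/12)>0.517$ from it. Together they contribute less than $10^{-4}$ to $u$. Hence

$$u(r)\le \tfrac12r^2+5e^{-50r^2}+2e^{-50(r-2)^2}+10^{-4}. \tag{8}$$

The central hill makes $u'<0$ on $(0,0.1]$, and the harmonic term makes $u'>0$ on $[2.6,\infty)$. Bound each term of (8) by its maximum on the intervals with endpoints $0.1,\,1,\,2.04,\,2.1,\,2.3,\,2.6$. This gives $u<4.1$ on $[0.1,2.6]$. Therefore $E_0<4.1$ and $u'(r_*)>0$.

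Since $v\ge r^2/2$, we have $A_1\le\pi E$. Outside the strips $r\le0.3$ and $|r-2|\le0.3$, inequality (8) gives $u\le r^2/2+0.1$. The strips have total width $0.9$, so

$$A_0\ge\pi(E-0.1)-1.8\sqrt{2E}>\pi E/2\qquad(4.1\le E\le5).$$

Theorem 2 applies. ∎

As $V_n\to0$ with $V_p>\sigma^2$, we have $E_0\to\min V_0$ and $A_0/A_1\to1$. So for any compact interval in $(\min V_0,V_p)$ and any sufficiently weak ring with $N\ge5$, all but finitely many energies in that interval are chaotic.

#### 3. Lyapunov exponents at high energy

A fast orbit meets the landscape along two nearly straight, opposite segments per period. This suggests the even Radon transform

$$F(\theta,b)=\int_{\mathbb R}\big[W(e^{i\theta}(s+ib))+W(e^{i\theta}(s-ib))\big]\,ds .$$

With $x_+=\max(x,0)$, define

$$\Lambda=\frac1{4\pi}\sup_{\nabla F=0}\sqrt{(-\det D^2F)_+}\,. \tag{9}$$

**Theorem 3.** *For every Schwartz function $W$, and in particular for every landscape (3),*

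$$\lim_{E\to\infty}E\,\lambda_{\max}(E)=\Lambda,\qquad \lim_{E\to\infty}E^{3/2}\,\bar\lambda(E)=0 .$$

*Proof.* Write $E=R^2/2$ and $b=L/R$.

**Step 1: the return map.** Let $I=(|p|^2+|q|^2)/2$. For $|L|<I$, the oscillator has canonical pairs $(\psi,I)$ and $(\theta,L)$, given by

$$q=e^{i\theta}(a_+\cos\psi+ia_-\sin\psi),\qquad a_\pm=\sqrt{\tfrac{I+L}2}\pm\sqrt{\tfrac{I-L}2}.$$

In this proof $\theta$ denotes the orientation of the ellipse.

In the region $|L|\le E/2$ of $\Sigma_E$ we have

$$\partial_Iq=O(R^{-1}),\qquad \partial_bq=O(1),\qquad \partial_\theta q=iq,$$

with corresponding bounds on higher derivatives. Also,

$$|q|^2=a_-^2+2\sqrt{I^2-L^2}\cos^2\psi\ge c\,(b^2+R^2\cos^2\psi).$$

Thus $\dot\psi=1+O(R^{-1})$, and we can solve $H=E$ as $I=E-K(\theta,b,\psi)$. The reduced equations are

$$\frac{d\theta}{d\psi}=R^{-1}\partial_bK,\qquad \frac{db}{d\psi}=-R^{-1}\partial_\theta K. \tag{10}$$

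Implicit differentiation of $K=W(q)$ shows that every $(\theta,b)$-derivative of $K$ is $O\big((1+|b|+R|\cos\psi|)^{-m}\big)$, for every $m$.

Near $\psi=\pm\pi/2$, substitute $s=R\cos\psi$. For bounded $s$ and $b$, the position $q$ converges with its derivatives to $e^{i\theta}(s\pm ib)$. Dominated convergence and the decay in $b$ give $R\int_0^{2\pi}K\,d\psi\to F$ uniformly in $C^2$.

Let $P$ be the area-preserving period map of (10), and let $X_F=(F_b,-F_\theta)$. One Picard iteration yields

$$P=\mathrm{id}+R^{-2}\big(X_F+o(1)\big)\ \text{ in } C^1,\qquad \|DP-\mathrm{Id}\|\le \frac{C}{R^{2}(1+b^2)}. \tag{11}$$

Each revolution takes time $2\pi+o(1)$. Let $\Phi^T$ be the flow of $X_F$. For fixed $T$ and $n=\lfloor TR^2\rfloor$, convergence of Euler's method gives

$$P^n-\Phi^T\to0\quad\text{uniformly in } C^1. \tag{12}$$

**Step 2: the limiting flow.** Compactify the $(\theta,b)$-cylinder by two fixed points at infinity. The cocycle $D\Phi^T$ extends continuously to them as the identity.

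An ergodic measure not concentrated at a fixed point has zero exponents. This follows from recurrence, invariance of $X_F$ and $\det D\Phi^T=1$. At a finite fixed point, the top exponent is $\sqrt{(-\det D^2F)_+}$. Hence (T3) gives

$$\lim_{T\to\infty}\frac1T\sup\log\|D\Phi^T\|=4\pi\Lambda. \tag{13}$$

We also claim that

$$\lim_{T\to\infty}\frac1T\iint\log\|D\Phi^T\|\,d\theta\,db=0. \tag{14}$$

For $\delta>0$, the invariant set $\{|F|>\delta\}$ has finite area. Hyperbolic fixed points are isolated, so the exponent vanishes almost everywhere on this set. Its contribution to (14) tends to zero by Kingman's theorem.

By invariance of area, the complement contributes at most $\iint_{|F|\le\delta}\|D^2F\|$. This tends to zero with $\delta$, because $D^2F=0$ almost everywhere on $\{F=0\}$. That proves (14).

**Step 3: the maximal exponent.** By (11) and the implicit function theorem, each nondegenerate saddle of $F$ persists as a fixed point of $P$. Its multipliers are

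$$1\pm R^{-2}\big(\sqrt{-\det D^2F}+o(1)\big).$$

Therefore $\liminf E\lambda_{\max}\ge\Lambda$.

For the upper bound, take $t=R^4$. Where $|L|\ge E/4$, we have $|q|\ge cR$, so all derivatives of $W$ are smaller than every inverse power of $R$. This leaves two cases.

- An orbit starting with $|L|\ge3E/8$ stays in $|L|\ge E/4$ up to time $2t$. Its linearized flow is close to a rotation, so $\|\mathcal D^t\|\le2$.
- Every other orbit stays in $|L|\le3E/8+1$ up to time $2t$. Changes of coordinates and incomplete revolutions cost at most a power of $R$.

In the second case,

$$\log\|\mathcal D^t\|\le C\log R+\log\|DP^j\|, \tag{15}$$

where $j=(1+o(1))\,t/2\pi$ is the number of complete revolutions. Split these revolutions into blocks of length $n$. Then (12) and (15) give

$$\limsup_{E\to\infty}E\lambda_{\max}\le\frac1{4\pi T}\sup\log\|D\Phi^T\|.$$

Letting $T\to\infty$ and using (13) proves the first limit.

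**Step 4: the averaged exponent.** By subadditivity, $\bar\lambda$ is at most $t^{-1}$ times the Liouville average of $\log\|\mathcal D^t\|$. In $|L|\le E/2$, normalized Liouville measure has density at most $C/R$ with respect to $d\theta\,db\,d\psi$.

Integrate (15), split into blocks as before, and use preservation of area. The result is

$$R^3\bar\lambda\le\frac{C_T\log R}{R}+\frac CT\iint_{|L|\le 2E/5}\log\|DP^n\|\,d\theta\,db ,$$

where $C$ is independent of $T$. By (11), the integrand is at most $C_T/(1+b^2)$. By (12) and dominated convergence, the integral tends to the one in (14). Letting $T\to\infty$ finishes the proof. ∎

For Gaussians the transform is explicit. Put $g(x)=e^{-x^2/2}$. A term $aG(q-c)$ contributes

$$\sqrt{2\pi}\,\sigma a\left[g\Big(\frac{b-\eta}{\sigma}\Big)+g\Big(\frac{b+\eta}{\sigma}\Big)\right],\qquad \eta=\operatorname{Im}(ce^{-i\theta}), \tag{16}$$

to $F$. This lets us examine the proportionalities proposed in [1].

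**(i) Overall amplitude.** Replacing $W$ by $aW$ multiplies $\Lambda$ by $|a|$. In this sense, linear dependence on amplitude and the symmetry between bumps and dimples are exact.

**(ii) Width.** Take one bump $aG(q-c)$ with $0<x=|c|/\sigma<1$. The equation $F_b=0$ becomes $b=\eta\tanh(b\eta/\sigma^2)$, which forces $b=0$. The saddles have $\eta=\pm|c|$, and (9) gives

$$\Lambda=\frac{|a|}{\sqrt{2\pi}}\;x\sqrt{1-x^2}\;e^{-x^2/2}.$$

So $\Lambda\sim|a||c|/(\sqrt{2\pi}\sigma)$ for wide bumps. The inverse-width law fails as $\sigma$ decreases to $|c|$, where $\Lambda$ tends to zero.

**(iii) Noise amplitude.** Fix $V_p\ne0$, and let $m(\theta)=\sum_jg(x_j)$ with $x_j=\operatorname{Im}(c_je^{-i\theta})/\sigma$. As $V_n\to0$, critical points of $F$ approach $b=0$ or $|b|=\infty$. In the second case $\det D^2F=o(|V_n|)$. In the first, evenness in $b$ and $F_{bb}\ne0$ force $b=0$. Hence

$$\Lambda^2=\frac1{2\pi}\max_{m'(\theta)=0}\big(V_pV_n\,m''(\theta)\big)_++o(|V_n|).$$

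For a ring, Lemma 1 in the variable $2\theta$ shows that $m$ has nondegenerate maxima and minima. Thus $\Lambda$ is of order $\sqrt{|V_n|}$, rather than $|V_n|$.

**(iv) The reference circle.** The point $(\theta,b)=(\pi/24,0)$ is critical by symmetry, and $F_{\theta b}=0$ there. Four of the $|x_j|$ lie in $(2.6,2.7)$, and the others exceed $7.6$. Since all $|x_j|>1$, formula (16) gives $F_{\theta\theta}>0$. Since $\sum_j(x_j^2-1)g(x_j)<1<V_p/V_n$, it also gives $F_{bb}<0$. So $\Lambda>0$.

## VI. CONCLUSION

For a harmonic well with a central Gaussian hill, the chaos is provably caused by the secondary terms. The centred single bump has zero entropy. Any sufficiently weak secondary pattern that is not radial creates positive entropy just below the hilltop. For regular rings the conclusion extends to finite amplitudes and to explicit energy intervals, including an interval for the circle simulated in [1].

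The proposed $1/E$ law is correct for the most unstable orbits whenever the constant (9) is positive. It does not describe the averaged exponent, which is $o(E^{-3/2})$. For rings with a fixed central bump, the constant has square-root dependence on weak noise.

We have not proved chaos for strong noise in nonsymmetric arrangements, or at energies above the hilltop. We have not located the possible exceptional energies in Theorem 2. Whether the chaotic orbits fill a set of positive volume also remains open.
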